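\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Minimal cubature on the sphere]{Minimal positive cubature formulas on the sphere in degrees 8 and 11}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_t$ denote the least number of nodes in a cubature formula of degree $t$ on $S^2$ with positive weights. We prove that $N_8=28$ and $N_{11}=48$. The first value confirms, and the second contradicts, a formula proposed in 1998 by Latorre, Pascual and Tarrach. We also show that $N_t\geq\lfloor t/2\rfloor(\lceil t/2\rceil+3)$ for every $t\geq2$; this bound is attained for $t=2,4,5,6,8,9$.
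\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ denote normalized surface measure on $S^2\subseteq\mathbb R^3$, and let $\mathcal P_t$ denote the space of polynomials of degree at most $t$, restricted to $S^2$. A \textit{positive cubature formula of degree $t$} consists of a set $\Gamma\equiv\{p_1,\dots,p_N\}\subseteq S^2$ of distinct \textit{nodes} and \textit{weights} $\lambda_1,\dots,\lambda_N>0$ such that
\begin{equation}\label{cub}
\sum_{i=1}^N\lambda_i f(p_i)=\int f\,d\sigma\qquad(f\in\mathcal P_t).
\end{equation}
In the sequel we simply say \textit{formula}. A formula is \textit{antipodal} if its nodes and weights are invariant under $p\mapsto-p$. We let $N_t$ denote the least possible value of $N$ in \eqref{cub}.

The classical lower bound (cf.\ \cite{DGS}) is
\begin{equation}\label{fisher}
N_{2k}\geq(k+1)^2,\qquad N_{2k+1}\geq(k+1)(k+2).
\end{equation}
Linear programming gives better estimates for large $t$ \cite{Yud}, but few exact values are known. Latorre, Pascual and Tarrach \cite{LPT} showed that $N_t$ is the least number of outcomes in an optimal measurement, of the type they consider, on $t$ copies of a qubit. They verified that $N_t=4,6,10,12$ for $t=2,3,4,5$. By counting equations and unknowns, for general and for antipodal formulas, they were led to the following question.

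\begin{question}\label{quest}
For which $t$ is $N_t$ equal to
\[
\min\Big\{1+\Big\lfloor\frac{(t+1)^2+2}{3}\Big\rfloor,\;\;4+2\lfloor t/2\rfloor+2\Big\lfloor\frac23\lfloor t/2\rfloor^2\Big\rfloor\Big\}\,?
\]
\end{question}

It was proposed in \cite{LPT} that this holds for all $t$. For $t=6,\dots,11$ the predicted values are $18,22,28,32,42,46$. Recently Gorbachev \cite{Gor} proved that $N_6=18$. Cheng and Yu \cite{ChYu} improved the odd case of \eqref{fisher} by $2$ for $k\geq3$, and obtained $N_7=22$ and $N_9=32$. To our knowledge, no exact value has been published for $t=8$ or for any $t\geq10$. The prediction can be too large, as McLaren's formula of degree $14$ shows \cite{McL}. Our main result decides two further cases, and shows that the prediction can also be too small.

\begin{theorem}\label{main}
$N_8=28$ and $N_{11}=48$.
\end{theorem}

Formulas of these sizes are due to Popov (cf.\ \cite{Pop1}, \cite{Pop2}), so the new content of Theorem \ref{main} lies in the lower bounds. For completeness, we derive such formulas in Section \ref{examples}. The lower bound in degree $8$ is a case of the following estimate.

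\begin{theorem}\label{general}
For $t\geq2$, $N_t\geq\lfloor t/2\rfloor\,(\lceil t/2\rceil+3)$.
\end{theorem}

Theorem \ref{general} is proved in Section \ref{bound}. It also gives a short common proof of the known sharp lower bounds in degrees $4$, $6$ and $9$. The usual proof of \eqref{fisher} shows that no nonzero polynomial of low degree vanishes on $\Gamma$. We replace polynomials by spin-weighted spherical harmonics, and compare the errors of the formula at different spins.

In degree $11$, Theorem \ref{general} yields only $N\geq45$, and more work is required. In Section \ref{reduction} we show that a formula with $N\leq47$ must be antipodal. In Section \ref{pencil} we attach to an antipodal formula with $N\leq46$ three positive semidefinite matrices of small rank. Rotational symmetry forces the determinant of their span to satisfy a linear differential equation along a conic. This equation prescribes the determinant on a certain line, where it turns out to have non-real zeros, which is impossible.

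We conclude this section with some consequences for isometric embeddings.

\begin{corollary}
(i) The complex space $\ell_2^2$ embeds isometrically in the complex space $\ell_{16}^N$ if and only if $N\geq28$, and in $\ell_{22}^N$ if and only if $N\geq48$.\newline
(ii) $(x_1^2+x_2^2+x_3^2)^5$ is not a sum of $23$ tenth powers of real linear forms.
\end{corollary}

\begin{proof}
The least $N$ for which complex $\ell_2^2$ embeds isometrically in $\ell_{2t}^N$ is the least size of a positive cubature formula of degree $t$ on $\mathbb{CP}^1=S^2$ (cf.\ \cite{Kon}). A representation as in (ii), with $M$ terms, yields an antipodal formula of degree $11$ with at most $2M$ nodes (cf.\ \cite{Rez}). Now apply Theorem \ref{main}.
\end{proof}

\section{Binary Forms and the Error Functional}\label{forms}

For $u\equiv(u_1,u_2)\in\mathbb C^2$, let $u^\perp:=(-\bar u_2,\bar u_1)$. If $u\in S^3$, then $u,u^\perp$ is an orthonormal basis of determinant $1$. The Hopf map $S^3\to S^2$ sends $u$ and $u^\perp$ to antipodal points; we normalize it so that $x_3=|u_1|^2-|u_2|^2$. Integrals over $S^3$ are taken with respect to normalized measure.

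Let $\mathcal S_{a,b}$ denote the space of polynomials homogeneous of degree $a$ in $u$ and of degree $b$ in $\bar u$, restricted to $S^3$. Then
\[
\dim\mathcal S_{a,b}=(a+1)(b+1),\qquad \mathcal S_{a-1,b-1}\subseteq\mathcal S_{a,b},
\]
and the Hopf map identifies $\mathcal P_t$ with $\mathcal S_{t,t}$. Given a formula of degree $t$, we lift each node to a point $u^{(i)}\in S^3$. Whether $F\in\mathcal S_{a,b}$ vanishes on $\Gamma$ does not depend on the lifts. For functions $F$ on $S^2$, set
\[
\Lambda(F):=\sum_i\lambda_iF(u^{(i)}),\qquad E(F):=\Lambda(F)-\int F .
\]
Thus $E$ vanishes on $\mathcal S_{t,t}$.

Let $V_n$ denote the space of complex binary forms of degree $n$. We identify a form with its symmetric $n$-linear form, and use the tensor inner product, which is invariant under $SU(2)$. For $\varphi\in V_n$, define $\varphi_j\in\mathcal S_{n-j,j}$ $(0\leq j\leq n)$ by
\begin{equation}\label{comp}
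\varphi(\xi u+\eta u^\perp)=\sum_{j=0}^n\binom nj\varphi_j(u)\,\xi^{n-j}\eta^j .
\end{equation}
Equivalently, $\varphi_j(u)$ is the value of the $n$-linear form at $n-j$ copies of $u$ and $j$ copies of $u^\perp$. These are matrix coefficients of $SU(2)$, known as \textit{spin-weighted spherical harmonics} \cite{NePe}.

We recall three standard facts. First, $\|\varphi\|^2=\sum_j\binom nj|\varphi_j(u)|^2$ for $u\in S^3$. Second, Schur orthogonality gives
\begin{equation}\label{schur}
\int|\varphi_j|^2=\frac{\|\varphi\|^2}{(n+1)\binom nj}.
\end{equation}
Third, the Clebsch--Gordan decomposition of $\mathcal S_{n-j,j}\cong V_{n-j}\otimes V_j$ gives the orthogonal sum
\begin{equation}\label{cg}
\mathcal S_{n-j,j}=\{\varphi_j:\varphi\in V_n\}\oplus\mathcal S_{n-j-1,j-1}
\end{equation}
(the last space is $\{0\}$ if an index is negative).

We also use the antiunitary map $\varphi\mapsto\varphi^*$, where $\varphi^*(y):=\overline{\varphi(y^\perp)}$. It commutes with $SU(2)$, and \eqref{comp} shows that
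\begin{equation}\label{star}
\varphi^{**}=(-1)^n\varphi,\quad(\varphi^*)_j=(-1)^j\overline{\varphi_{n-j}},\quad\varphi_j(u^\perp)=(-1)^j\varphi_{n-j}(u).
\end{equation}

\begin{lemma}\label{alt}
Consider a formula of degree $t$. Let $\varphi\in V_n$ and $\psi\in V_m$, with $n+m=2t+2$. If $0\leq j<n$, $0\leq k<m$ and $j-k=(n-m)/2$, then
\[
E(\varphi_j\overline{\psi_k})+E(\varphi_{j+1}\overline{\psi_{k+1}})=0 .
\]
\end{lemma}

\begin{proof}
Let $\varphi^{(\nu)}\in V_{n-1}$ and $\psi^{(\nu)}\in V_{m-1}$ be obtained by fixing one argument at the standard basis vector $e_\nu$ $(\nu=1,2)$. We apply Parseval's identity in this argument, for the orthonormal bases $u,u^\perp$ and $e_1,e_2$, and obtain
\[
\varphi_j\overline{\psi_k}+\varphi_{j+1}\overline{\psi_{k+1}}=\sum_{\nu=1}^2\varphi^{(\nu)}_j\overline{\psi^{(\nu)}_k}\quad\text{on }S^3 .
\]
The right side belongs to $\mathcal S_{t,t}$.
\end{proof}

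\begin{lemma}\label{top}
Consider a formula of degree $t$, and let $n=t+1$. If $F\in\mathcal S_{n-j,j}$ vanishes on $\Gamma$, then $F=\varphi_j$ for some $\varphi\in V_n$.
\end{lemma}

\begin{proof}
Write $F=\varphi_j+R$ as in \eqref{cg}. Since $F\bar R\in\mathcal S_{t,t}$, we have $0=\Lambda(F\bar R)=\int F\bar R=\int|R|^2$.
\end{proof}

\section{A Lower Bound in Every Degree}\label{bound}

Let $n=t+1$ and $\varphi\in V_n$. Two applications of Lemma \ref{alt} show that $E(|\varphi_j|^2)=E(|\varphi_{j+2}|^2)$, whence \eqref{schur} gives
\begin{equation}\label{key}
\Lambda(|\varphi_j|^2)=\Lambda(|\varphi_{j+2}|^2)+\frac{\|\varphi\|^2}{n+1}\Big(\binom nj^{-1}-\binom n{j+2}^{-1}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Let $j:=\lfloor t/2\rfloor-1$. Then $2j+2<n$, so $\binom nj<\binom n{j+2}$. Since the weights are positive, \eqref{key} shows that $\Lambda(|\varphi_j|^2)>0$ for every $\varphi\neq0$. By Lemma \ref{top}, no nonzero element of $\mathcal S_{n-j,j}$ vanishes on $\Gamma$. Thus
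\[
N\geq\dim\mathcal S_{n-j,j}=(j+1)(n-j+1)=\lfloor t/2\rfloor\,(\lceil t/2\rceil+3).\qedhere
\]
\end{proof}

In particular, for $t=8$ the space $\mathcal S_{6,3}$ gives $N_8\geq28$.

\section{Degree 11: Reduction to Antipodal Formulas}\label{reduction}

In this section (and the next) we assume that $t=11$.

\begin{theorem}\label{anti}
A formula of degree $11$ with $N\leq47$ is antipodal.
\end{theorem}

We require two preliminary results. Replacing $u^\perp$ by an independent variable $v$, we regard $\mathcal S_{a,b}$ as the space of forms of bidegree $(a,b)$ on $\mathbb P^1\times\mathbb P^1$. The sphere then consists of the points $([u],[u^\perp])$.

\begin{lemma}\label{coprime}
Suppose $0\neq\varphi\in V_{12}$ has no root of multiplicity $6$ or more. Then the curves $\varphi_5=0$ and $\varphi_7=0$ in $\mathbb P^1\times\mathbb P^1$ have no common component.
\end{lemma}

\begin{proof}
A common component would meet the diagonal. Since $\varphi_j(u,u)=\varphi(u)$, it would do so at a root of $\varphi$, of some multiplicity $k$ with $1\leq k\leq5$. Choose linear coordinates in which $\varphi(1,z)=z^k+(\text{higher terms})$, and set $u=(1,z)$, $v=(1,w)$. Up to a nonzero constant, the form of lowest degree in $\varphi_{12-a}$ is
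\[
T_a(z,w):=\text{the coefficient of $\xi^k$ in }(1+z\xi)^a(1+w\xi)^{12-a}.
\]
Thus $T_5$ and $T_7$ would have a common zero $(z,w)\neq(0,0)$. Since
\[
T_5(0,w)=\tbinom7kw^k,\quad T_7(z,0)=\tbinom7kz^k,\quad T_a(z,z)=\tbinom{12}kz^k,
\]
this zero satisfies $zw(z-w)\neq0$. Differentiating the generating function with respect to $\xi$ gives, for $1\leq a\leq11$,
\[
k(z-w)T_a=az\,(T_a-T_{a-1})+(12-a)w\,(T_{a+1}-T_a).
\]
At the common zero, the case $a=6$ reads $(k-6)(z-w)T_6=0$, so $T_6=0$. The cases $a=7,\dots,11$ now give $T_8=\dots=T_{12}=0$. But $T_{12}=\binom{12}kz^k\neq0$, a contradiction.
\end{proof}

\begin{lemma}\label{rings}
If each node of a formula of degree $11$ satisfies
\begin{equation}\label{lob}
(1-x_3^2)\,x_3\,(33x_3^4-30x_3^2+5)=0,
\end{equation}
then $N\geq48$.
\end{lemma}

\begin{proof}
The roots of \eqref{lob} are $0,\pm h_1,\pm h_2,\pm1$, where $h_{1,2}^2=(15\mp2\sqrt{15})/33$; note that
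\[
\tfrac15<h_1^2<\tfrac14,\qquad\tfrac23<h_2^2<\tfrac7{10}.
\]
These are the nodes of the $7$-point Lobatto rule. Exactness for polynomials in $x_3$ implies that the total weight at each height is the corresponding Lobatto weight. In particular, both poles are nodes. The total weights at heights $0,\pm h_1,\pm h_2$ are $W_0\cong0.244$, $W_1\cong0.216$, $W_2\cong0.138$; we use only that $W_0,W_1>W_2>0$.

For each of these five heights $h$, let $\gamma_h(m)$ denote the Fourier coefficients of the probability measure induced on the circle $x_3=h$. Let $\zeta:=x_1+ix_2$. If $m\geq1$ and $m+\deg q\leq11$, then
\begin{equation}\label{mode}
\Lambda(q(x_3)\zeta^m)=0,
\end{equation}
and the poles do not contribute to this sum. Taking for $q$ a quartic which vanishes at four of the five heights, we obtain $\gamma_h(m)=0$ $(1\leq m\leq7)$. Thus the $8\times8$ Toeplitz matrix of each circle is the identity, and each circle carries at least $8$ nodes.

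Now let $m\in\{8,9\}$, and let $r_i^2:=1-h_i^2$, so that $r_1^2>3/4$ and $r_2^2<1/3$. Using \eqref{mode} with $q=x_3^2-h_1^2$, and then with $q=x_3(x_3\pm h_1)$, we find
\begin{align*}
|\gamma_0(m)|&\leq\frac{2W_2(h_2^2-h_1^2)}{W_0h_1^2}\,r_2^m<\frac5{81},\\
|\gamma_{\pm h_1}(m)|&\leq\frac{W_2h_2^2}{W_1h_1^2}\Big(\frac{r_2}{r_1}\Big)^m<\frac72\Big(\frac49\Big)^4<\frac17 .
\end{align*}
For these three circles the $10\times10$ Toeplitz matrix is therefore strictly diagonally dominant, hence invertible, so each carries at least $10$ nodes. It follows that $N\geq2+2\cdot8+3\cdot10=48$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anti}]
Since $\dim\mathcal S_{7,5}=48>N$, Lemma \ref{top} shows that
\[
\mathcal K:=\{\varphi\in V_{12}:\varphi_5|_\Gamma\equiv0\}
\]
is nonzero. As $\binom{12}5=\binom{12}7$, it follows from \eqref{key} that $\varphi_7|_\Gamma\equiv0$ for $\varphi\in\mathcal K$. By \eqref{star}, $\mathcal K$ is invariant under $*$, so we may choose $0\neq\varphi\in\mathcal K$ with $\varphi^*=\varphi$. Again by \eqref{star}, $\varphi_5$ and $\varphi_7$ vanish on $\Gamma\cup(-\Gamma)$.

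Suppose that $\varphi$ has a root $[y]$ of multiplicity at least $6$. Then $[y^\perp]$ is a root of the same multiplicity, so after a rotation $\varphi$ is a multiple of $y_1^6y_2^6$. For this form the left side of \eqref{comp} is
\[
(u_1u_2\,\xi^2+x_3\,\xi\eta-\overline{u_1u_2}\,\eta^2)^6,
\]
and $|u_1u_2|^2=(1-x_3^2)/4$. The coefficient of $\xi^7\eta^5$ equals
\[
\tfrac34\,u_1u_2\,x_3(33x_3^4-30x_3^2+5).
\]
Thus every node satisfies \eqref{lob}, and Lemma \ref{rings} contradicts $N\leq47$.

Lemma \ref{coprime} therefore applies, and $\varphi_5=\varphi_7=0$ defines a finite scheme $\mathcal Z\subseteq\mathbb P^1\times\mathbb P^1$. In the Koszul sequence
\[
0\to\mathcal O(-1,-1)\to\mathcal O(4,6)\oplus\mathcal O(6,4)\to\mathcal I_{\mathcal Z}(11,11)\to0,
\]
the middle term has no $H^1$ and the first has no $H^2$. Hence $H^1(\mathcal I_{\mathcal Z}(11,11))=0$, so every function on $\Gamma\cup(-\Gamma)\subseteq\mathcal Z$ is the restriction of an element of $\mathcal P_{11}$. The given formula and its antipodal image are both supported in this set, and they agree on $\mathcal P_{11}$. Thus they coincide.
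\end{proof}

\section{Degree 11: Antipodal Formulas with $N\leq46$}\label{pencil}

An antipodal formula has an even number of nodes. In view of Theorem \ref{anti}, the following result therefore implies that $N_{11}\geq48$.

\begin{theorem}\label{no46}
There is no antipodal formula of degree $11$ with $N\leq46$.
\end{theorem}

We begin by introducing the operators used in the proof. Fix an antipodal formula of degree $11$, and let $K:=13\binom{12}6=12012$. By Lemma \ref{alt}, there is a Hermitian operator $D$ on $V_{12}$ such that
\[
\langle D\varphi,\psi\rangle=(-1)^jK\,E(\varphi_j\overline{\psi_j})\qquad(0\leq j\leq12).
\]
For $\Psi\in V_{12}\otimes V_1$, define $\Psi_{j,i}$ $(i=0,1)$ by linearity from $(\varphi\otimes\ell)_{j,i}:=\varphi_j\ell_i$. Since $\sum_i\ell_i\overline{\ell'_i}=\langle\ell,\ell'\rangle$ on $S^3$, the operator $\mathcal D:=D\otimes1$ satisfies
\begin{equation}\label{bigD}
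\langle\mathcal D\Psi,\Psi'\rangle=(-1)^jK\sum_{i=0}^1E(\Psi_{j,i}\overline{\Psi'_{j,i}})\qquad(0\leq j\leq12).
\end{equation}

We have an orthogonal decomposition $V_{12}\otimes V_1=V_{13}\oplus\widetilde V_{11}$. Here $\alpha\in V_{13}$ is regarded as a symmetric tensor, so that $\alpha_{j,i}=\alpha_{j+i}$. The second summand consists of the tensors $\tilde\beta(y;y'):=\beta(y)\det(y,y')$ with $\beta\in V_{11}$. From \eqref{comp},
\begin{equation}\label{tilde}
\tilde\beta_{j,0}=-\tfrac j{12}\beta_{j-1},\qquad\tilde\beta_{j,1}=\tfrac{12-j}{12}\beta_j,\qquad\|\tilde\beta\|^2=\tfrac{13}{12}\|\beta\|^2 .
\end{equation}
Since $|\beta_j|^2\in\mathcal S_{11,11}$, \eqref{bigD} shows that the compression of $\mathcal D$ to $\widetilde V_{11}$ is zero. We may thus write
\[
\mathcal D=\begin{pmatrix}C&B^*\\B&0\end{pmatrix},\qquad G:=B^*B,
\]
where $C$ and $G$ are Hermitian operators on the $14$-dimensional space $V_{13}$. Set
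\begin{equation}\label{XYZ}
\begin{aligned}
X&:=28-63C-15G,\\
Y&:=168+350C-25G,\\
Z&:=7+7C-7G.
\end{aligned}
\end{equation}

\begin{lemma}\label{ranks}
$X$, $Y$ and $Z$ are positive semidefinite, and
\[
\rank X\leq N-40,\qquad\rank Y\leq N-36,\qquad\rank Z\leq N-42 .
\]
\end{lemma}

\begin{proof}
Let $\alpha\in V_{13}$ and $\varepsilon_j:=E(|\alpha_j|^2)$. By \eqref{bigD},
\[
\varepsilon_j+\varepsilon_{j+1}=(-1)^j\langle C\alpha,\alpha\rangle/K.
\]
Since the formula is antipodal, \eqref{star} gives $\varepsilon_6=\varepsilon_7$. Hence
\[
\varepsilon_j=(-1)^j(13-2j)\,\frac{\langle C\alpha,\alpha\rangle}{2K}.
\]
For $\beta\in V_{11}$, let $\delta_j:=E(\alpha_j\overline{\beta_{j-1}})$. Lemma \ref{alt} gives $\delta_j=(-1)^j\delta_6$. Now \eqref{bigD} and \eqref{tilde}, with $j=6$, show that
\[
\langle B\alpha,\tilde\beta\rangle=\tfrac K2(\delta_7-\delta_6)=-K\delta_6 .
\]

Let $j\in\{4,5,6\}$. By \eqref{cg}, each $F\in\mathcal S_{13-j,j}$ is an orthogonal sum $F=\alpha_j+\beta_{j-1}+R$, with $R\in\mathcal S_{11-j,j-2}$. Both $F\bar R$ and $|\beta_{j-1}|^2$ belong to $\mathcal S_{11,11}$, so \eqref{schur} and \eqref{tilde} yield
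\[
\Lambda(|F|^2)=\frac{\|\alpha\|^2}{14\binom{13}j}+\varepsilon_j-\frac{2(-1)^j}K\operatorname{Re}\langle B\alpha,\tilde\beta\rangle+\frac{\|\tilde\beta\|^2}{13\binom{11}{j-1}}+\int|R|^2 .
\]
This Hermitian form is positive semidefinite, of rank at most $N$. It is positive definite on the subspace $\alpha=0$, which has dimension $j(13-j)$. Its Schur complement on $V_{13}$ is therefore positive semidefinite, of rank at most $N-j(13-j)$. Minimizing over $\beta$ and $R$, we see that the Schur complement is $M_j/(2K)$, where
\[
M_j:=\frac{1716}{\binom{13}j}+(-1)^j(13-2j)\,C-\frac{\binom{11}{j-1}}{462}\,G .
\]
Finally, $X=21M_5$, $Y=70M_4$ and $Z=7M_6$.
\end{proof}

The next two lemmas use the fact that $\mathcal D$ has the special form $D\otimes1$.

\begin{lemma}\label{pfaff}
There is a homogeneous polynomial $\Theta$ of degree $7$ such that $\det(xX+yY+zZ)=\Theta(x,y,z)^2$.
\end{lemma}

\begin{proof}
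Since $(\varphi^*)_6=\overline{\varphi_6}$, the operator $D$ commutes with $*$. The antiunitary map $J:=*\otimes*$ on $V_{12}\otimes V_1$ therefore commutes with $\mathcal D$, and $J^2=-1$. It also commutes with $SU(2)$, so it preserves both summands, and hence commutes with $C$ and $G$. For real $x,y,z$ and $H:=xX+yY+zZ$, it follows that the bilinear form $\langle H\alpha,J\alpha'\rangle$ on $V_{13}$ is skew-symmetric. A constant multiple of its Pfaffian serves as $\Theta$.
\end{proof}

\begin{lemma}\label{trace}
Let $Q(\mu):=\mu^2-\mu C-G$. For all but finitely many $\mu$,
\[
\tr\big((6\mu C-G)\,Q(\mu)^{-1}\big)=0 .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ denote the orthogonal projection onto $V_{13}$. Its partial trace over $V_1$ commutes with $SU(2)$, so by Schur's Lemma it equals the scalar $14/13$. Thus
\[
\tr(\Pi(M\otimes1))=\tfrac7{13}\tr(M\otimes1)
\]
for every operator $M$ on $V_{12}$. In other words, the traces of the two diagonal blocks of $M\otimes1$ are in the ratio $7:6$. We apply this to $(\mu-\mathcal D)^{-1}=(\mu-D)^{-1}\otimes1$, whose diagonal blocks are $\mu Q^{-1}$ and $\mu^{-1}(1+BQ^{-1}B^*)$. We obtain
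\[
6\mu^2\tr Q^{-1}=7\big(12+\tr(GQ^{-1})\big).
\]
Since $84=\tr(6QQ^{-1})$, this says that $\tr((6\mu^2-7G-6Q)Q^{-1})=0$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no46}]
Suppose $N\leq46$. By Lemma \ref{ranks}, the ranks of $X,Y,Z$ are at most $6,10,4$, so the degrees of $\Theta$ in $x,y,z$ are at most $3,5,2$. Hence
\[
f(\rho,\omega):=\Theta(\rho,1,\omega)=f_0(\rho)+f_1(\rho)\,\omega+f_2(\rho)\,\omega^2,
\]
where
\[
f_0=a_2\rho^2+a_3\rho^3,\quad f_1=b_1\rho+b_2\rho^2+b_3\rho^3,\quad f_2=c_0+c_1\rho+c_2\rho^2+c_3\rho^3 .
\]
From \eqref{XYZ}, $25X+6Y=1183+75Z$, which is positive definite. Thus $X$ and $Y$ have no common kernel, so $10X+Y$ is positive definite. Since $f(10,\omega)^2=\det(10X+Y+\omega Z)$, we conclude that
\begin{equation}\label{real}
f_0(10)\neq0,\text{ and every zero of }\omega\mapsto f(10,\omega)\text{ is real.}
\end{equation}
We will use Lemma \ref{trace} to compute $f(10,\omega)$.

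Substitute
\[
\mu=\frac{7(\rho-2)}{6\rho-25},\qquad\omega=\frac{(\rho-10)(3\rho-10)}{\rho-3}.
\]
Comparing the coefficients of $1$, $C$ and $G$, we verify that
\begin{align*}
(6\rho-25)^2\,Q(\mu)&=(\rho-3)(\rho X+Y+\omega Z),\\
13(6\rho-25)(6\mu C-G)&=(14-6\rho)X+Y+8(3\rho-10)Z .
\end{align*}
Recall that the derivative of $\log\det H$ in the direction $H'$ is $\tr(H'H^{-1})$. Lemma \ref{trace} thus shows that
\[
(14-6\rho)\Theta_x+\Theta_y+8(3\rho-10)\Theta_z=0\quad\text{at }(\rho,1,\omega).
\]
Eliminating $\Theta_y$ by Euler's identity, we obtain
\[
f-(\rho-2)f_\rho+\frac{(\rho-2)(3\rho-10)}{\rho-3}\,f_\omega=0 .
\]
After clearing denominators, this becomes the polynomial identity
\begin{equation}\label{ode}
(\rho-3)^2U_0+(\rho-3)(3\rho-10)U_1+(\rho-10)(3\rho-10)^2U_2=0,
\end{equation}
where
\begin{align*}
U_0&:=f_0-(\rho-2)f_0'=a_2(4\rho-\rho^2)+a_3(6\rho^2-2\rho^3),\\
U_1&:=(2\rho-12)f_1-(\rho-2)(\rho-10)f_1'\\
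&\;=b_1(\rho^2-20)+b_2(12\rho^2-40\rho)+b_3(-\rho^4+24\rho^3-60\rho^2),\\
U_2&:=(3\rho-14)f_2-(\rho-2)(\rho-10)f_2'\\
&\;=c_0(3\rho-14)+c_1(2\rho^2-2\rho-20)\\
&\qquad+c_2(\rho^3+10\rho^2-40\rho)+c_3(22\rho^3-60\rho^2).
\end{align*}
Setting $\rho=10/3$ in \eqref{ode} gives $3a_2=10a_3$. Hence, for some constant $A$,
\[
f_0=A\rho^2(3\rho+10),\qquad U_0=-2A\rho(\rho+2)(3\rho-10),
\]
and \eqref{ode} reduces to
\[
(\rho-3)U_1+(\rho-10)(3\rho-10)U_2=2A\rho(\rho+2)(\rho-3)^2 .
\]
Evaluating at $\rho=10,\ 10/3,\ 0,\ 3$, and then taking the coefficient of $\rho^5$, we find
\begin{gather*}
f_1(10)=210A,\qquad100b_3-9b_1=12A,\qquad3b_1=70c_0+100c_1,\\
5c_0+8c_1+3c_2=54c_3,\qquad b_3=3c_2+66c_3 .
\end{gather*}
The second, third and fifth relations give $2A=-35c_0-50c_1+50c_2+1100c_3$. The fourth now shows that
\[
5f_2(10)-14A=50\,(5c_0+8c_1+3c_2-54c_3)=0 .
\]
Since $f_0(10)=4000A$, we arrive at
\[
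f(10,\omega)=A\Big(4000+210\,\omega+\frac{14}5\,\omega^2\Big).
\]
The quadratic in parentheses has discriminant $44100-44800<0$. This contradicts \eqref{real}, and the proof is complete.
\end{proof}

\section{Formulas with 28 and 48 Nodes}\label{examples}

In this section we supply the upper bounds in Theorem \ref{main}. We use Sobolev's principle \cite{Sob}: a formula invariant under a finite rotation group has degree $t$ if it is exact on the invariants in $\mathcal P_t$. Let
\begin{gather*}
p:=x_1x_2x_3,\qquad q:=x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2,\\
d:=(x_1^2-x_2^2)(x_2^2-x_3^2)(x_3^2-x_1^2).
\end{gather*}
On $S^2$, the invariants of the tetrahedral rotation group are generated by $p,q,d$, and those of the octahedral rotation group by $q,p^2,pd$. The integrals of $p$, $pq$, $d$ and $pd$ vanish, while
\begin{equation}\label{moments}
\int q\,d\sigma=\frac15,\ \ \int q^2d\sigma=\frac1{21},\ \ \int p^2d\sigma=\frac1{105},\ \ \int qp^2d\sigma=\frac1{385}.
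\end{equation}
Further, $d^2$ is the discriminant of $T^3-T^2+qT-p^2$, namely
\[
\Delta:=q^2-4q^3-4p^2+18qp^2-27p^4 .
\]
If real numbers $p$ and $q$ satisfy $q>0$ and $\Delta>0$, this cubic has three nonnegative roots. Thus $(p,q)$ is attained on $S^2$, with either sign of $d$.

\begin{lemma}\label{ivt}
Let $g$ be continuous on $[m-a,m+b]$, positive in the interior, and zero at both ends, where $a,b>0$ and $ab>v>0$. Then there are interior points $s_1,s_2$ and a probability distribution $(\kappa_1,\kappa_2)$ on them, with $\kappa_1,\kappa_2>0$, mean $m$ and variance $v$, such that $\kappa_1^2g(s_1)=\kappa_2^2g(s_2)$.
\end{lemma}

\begin{proof}
For $v/a\leq y\leq b$, let $s_1:=m+y$, $s_2:=m-v/y$, $\kappa_1:=v/(v+y^2)$ and $\kappa_2:=1-\kappa_1$. The mean and variance are as required. The function $\kappa_1^2g(s_1)-\kappa_2^2g(s_2)$ is positive at $y=v/a$ and negative at $y=b$, so it vanishes in between.
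\end{proof}

\begin{example}[degree $8$]\label{ex28}
The tetrahedral invariants in $\mathcal P_8$ are spanned by $1,p,q,p^2,pq,q^2,d$. Let
\[
q=(5+s)/28,\qquad p=-\sqrt3\,(1+s)/56.
\]
Then
\[
g(s):=16\cdot28^4\,\Delta=81965-18668s-11090s^2+3284s^3-243s^4 .
\]
On $[0,2]$ we have $g\geq81965-2\cdot18668-4\cdot11090>0$. On $[-7/3,0]$, $g$ is concave and positive at both ends. Also, $g(-3)<0$ and $g(s)\to-\infty$ as $s\to\infty$. Since $\frac73\cdot2>\frac{13}3$, Lemma \ref{ivt} applies, with $m=0$ and $v=13/3$, to the maximal interval about $0$ on which $g>0$; on this interval $q>0$.

Choose two orbits, of at most $12$ points each, corresponding to $s_1$ and $s_2$ and having opposite signs of $d$. Give them total weights $\frac{56}{65}\kappa_1$ and $\frac{56}{65}\kappa_2$. Assign the remaining weight $\frac9{65}$ to the regular tetrahedron on which $p=1/(3\sqrt3)$, $q=1/3$ and $d=0$. The choice of $s_1,s_2$ gives $\Lambda(d)=0$. From the mean and variance of $s$ we compute $\Lambda(p)=\Lambda(pq)=0$, together with the first three values in \eqref{moments}. This is a formula of degree $8$ with at most $28$ nodes. \qed
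\end{example}

\begin{example}[degree $11$]\label{ex48}
The octahedral invariants in $\mathcal P_{11}$ are spanned by $1,q,p^2,q^2,qp^2,pd$. Let
\[
q=s/21,\qquad p^2=(s-2)/231.
\]
Then $(pd)^2=p^2\Delta$ is a positive multiple of
\[
g(s):=(s-2)\big[(6-s)(121s^2-807s+1521)+9\big].
\]
The quadratic factor has no real zeros, so $g>0$ on $(2,6]$. Also, $g(2)=0$ and $g(s)\to-\infty$ as $s\to\infty$. Since $\frac{11}5\cdot\frac95>\frac{84}{25}$, Lemma \ref{ivt} applies with $m=21/5$ and $v=84/25$.

Choose two orbits, of at most $24$ points each, corresponding to $s_1$ and $s_2$ and having opposite signs of $pd$. Give them total weights $\kappa_1$ and $\kappa_2$. Then $\Lambda(pd)=0$, and the mean and variance of $s$ give all four values in \eqref{moments}. This is a formula of degree $11$ with at most $48$ nodes. \qed
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{general} and Example \ref{ex28} show that $N_8=28$. Theorems \ref{anti} and \ref{no46}, together with Example \ref{ex48}, show that $N_{11}=48$.
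\end{proof}

\begin{remark}
(i) \ Up to rotation, $23$ weighted antipodal pairs depend on $66$ parameters, and exactness in degree $11$ imposes $66$ equations on them. This is the source of the value $46$ in Question \ref{quest}. Theorem \ref{no46} shows that these equations have no real solution with positive weights.\newline
(ii) \ Together with \cite{LPT}, \cite{Gor} and \cite{ChYu}, Theorem \ref{main} determines $N_t$ for every $t\leq11$ except $t=10$. There Theorem \ref{general} gives $N_{10}\geq40$, while the predicted value is $42$; we have not been able to close this gap. For large $t$, Theorem \ref{general} is weaker than the bound of \cite{Yud}.
\end{remark}

\end{document}
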